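# Algebraization of log isocrystals with Liouville exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Proietto and Shiho constructed a fully faithful tensor functor from certain log overconvergent isocrystals on the special fibre of a semistable variety to regular connections on the generic fibre. Its image is closed under subquotients and extensions. They assume that the groups of exponents contain no $p$-adic Liouville number. We prove their theorem under a strictly weaker condition, which holds for every group of rank one and for a Baire-generic finitely generated group. Hypergeometric examples show that this condition is optimal. We also describe the essential image without reference to the model.

## 1. Introduction

Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and residue field $k$. Normalize $|p|=1/p$. Let $X$ be a proper semistable $V$-scheme, let $D$ be a horizontal normal crossing divisor with irreducible components $D^h$, and put $U=X\setminus D$. Give $X$ the log structure of $X_k\cup D$, and give $V$ that of its closed point.

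Fix subgroups $\Sigma_h\subset\mathbb Z_p/\mathbb Z$ and put $\Sigma=\prod_h\Sigma_h$. Let $\mathrm{MIC}^\Sigma$ be the category of regular integrable connections on $U_K$ with exponents in $\Sigma_h$ along $D^h$. Let $I^\dagger$ be the category of log overconvergent isocrystals on $(U_k,X_k)$.

A *log connection* is a vector bundle on $X_K$ with an integrable connection having log poles along $D_K$. Locally free log convergent isocrystals on $X_k$ are the same as *convergent* log connections (§3). Each such $\bar E$ has a restriction $j^\dagger\bar E\in I^\dagger$. We write $\mathcal I^\Sigma\subset I^\dagger$ for the full subcategory of objects isomorphic to some $j^\dagger\bar E$, where the exponents of $\bar E$ lie in $\Sigma$ modulo $\mathbb Z$.

### Known results

For $\alpha\in\mathbb Z_p$, let $\langle\alpha\rangle_m$ be the least archimedean absolute value $|n|_\infty$ of an integer $n\equiv\alpha\pmod{p^m}$. A number $\alpha\notin\mathbb Z$ is *non-Liouville* if $\langle\alpha\rangle_m/m\to\infty$, and *Liouville* otherwise. A subgroup of $\mathbb Z_p/\mathbb Z$ is (NLG) if it contains no class of a Liouville number.

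**Theorem** (Di Proietto [DP]; Di Proietto–Shiho [DS, Theorems 5.1 and 5.6]). *If every $\Sigma_h$ is (NLG), there is a fully faithful tensor functor from the isocrystals in $I^\dagger$ with $\Sigma$-unipotent monodromy to $\mathrm{MIC}^\Sigma$. It is independent of the choice of representatives of the exponents. Its essential image is closed under subquotients and extensions.*

Under (NLG), the domain of this functor is $\mathcal I^\Sigma$ (§6).

The theorem builds on Christol's transfer theorem [Ch], the work of Christol and Mebkhout on curves [CM], and the log extension theorems of Kedlaya [Ke1] and Shiho [Sh2]. Since then, Kasaura [Ka] has extended the log extension theorem to certain log smooth varieties, and Wang [Wa2] has extended the Fuchs theorem on relative polyannuli. These results keep a non-Liouville hypothesis.

When Liouville differences occur, there are decomposition theorems due to Kedlaya and Kedlaya–Shiho [Ke3] and to Wang [Wa1]. They leave exponents with Liouville differences in a single block. As far as I know, (NLG) has remained the weakest hypothesis under which the theorem above is known.

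### New results

**Definition.** A subgroup $\Lambda\subset\mathbb Z_p/\mathbb Z$ satisfies **(W)** if every finite nonempty set $S\subset\mathbb Z_p\setminus\mathbb Z$ with image in $\Lambda$ satisfies

$$\limsup_{m\to\infty}\ \min_{\alpha\in S}\frac{\langle\alpha\rangle_m}{m}=\infty .\tag{1}$$

Replacing $\limsup$ by $\liminf$ gives (NLG). Condition (W) is much weaker. For example, it holds for the group generated by an (NLG) group and one arbitrary element (Proposition 2.1).

**Theorem A.** *Suppose that every $\Sigma_h$ satisfies (W). Then $\mathcal I^\Sigma$ is a rigid abelian tensor category, and there is an exact, fully faithful tensor functor*

$$\psi:\mathcal I^\Sigma\longrightarrow \mathrm{MIC}^\Sigma,\qquad \psi(j^\dagger\bar E)\cong\bar E|_{U_K}\ \text{ naturally in }\bar E .$$

*Its essential image is closed under subquotients and extensions. If every $\Sigma_h$ is (NLG), then $\psi$ is the functor of [DS].*

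For a complete valued extension $L/K$, let $\mathbb D_L$ be the open unit disc over $L$. Call a connection $E$ on $U_K$ *disc-trivial* if $\phi^*E$ has a basis of horizontal sections for every $L$ and every analytic map $\phi:\mathbb D_L\to U_L^{\rm an}$.

**Theorem B.** *The essential image of $\psi$ consists exactly of the disc-trivial objects of $\mathrm{MIC}^\Sigma$. Consequently, if all $\Sigma_h$ equal a fixed group $\Lambda$ satisfying (W), then $\mathcal I^\Sigma$ depends only on $U_K$, and not on $(X,D)$. It is functorial for arbitrary $K$-morphisms $U'_K\to U_K$ between varieties admitting such models.*

Model-dependent descriptions of the image were given in [DP] and [DS, Theorem 5.9]. For radii of convergence relative to a semistable model of a curve, see [Ba].

**Theorem C.** *Let $\Lambda\subset\mathbb Z_p/\mathbb Z$ be any subgroup that fails (W). Take $X=\mathbb P^1_V$, $D=\{0,1,\infty\}$ and $\Sigma_\infty=\Lambda$. There are cyclic (NLG) groups $\Sigma_0,\Sigma_1$ and convergent log connections $\bar E,\bar E'$ with exponents in $\Sigma$ such that*

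$$j^\dagger\bar E\cong j^\dagger\bar E',\qquad \bar E|_{U_K}\not\cong\bar E'|_{U_K}.$$

*In particular, no functor $\psi$ as in Theorem A exists.*

Thus (W) is the weakest relaxation of (NLG), as a condition on the individual groups $\Sigma_h$, under which Theorem A holds.

The earlier proofs put a connection into a unipotent normal form near $D$, which requires the non-Liouville hypothesis. We use no normal form. Instead we remove the poles of a horizontal section by averaging over $p^m$-th roots of unity, for a suitable subsequence of $m$. This averaging comes from Dwork's treatment of exponents [Dw2], [Ke2, Chapter 13].

## 2. The condition (W)

We have $\langle\alpha\pm\beta\rangle_m\le\langle\alpha\rangle_m+\langle\beta\rangle_m$ and $\langle\alpha\rangle_m\le\langle\alpha\rangle_{m+1}$. Moreover,

$$\langle\alpha\rangle_m=O(m)\ \Longrightarrow\ \alpha\in\mathbb Z.\tag{2}$$

Indeed, the minimizing integers $n_m$ then satisfy $n_{m+1}\equiv n_m \pmod{p^m}$ and $|n_{m+1}-n_m|_\infty<p^m$ for large $m$. So they are eventually constant.

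A set $S$ fails (1) exactly when $\min_{\alpha\in S}\langle\alpha\rangle_m=O(m)$. In that case its subset of Liouville numbers is nonempty and also fails (1).

Call $\alpha$ *Diophantine* if, for some $c>0$, we have $|\alpha+n|\ge c(1+|n|_\infty)^{-2}$ for all $n\in\mathbb Z$. Such an $\alpha$ is nonintegral and non-Liouville. Elements of $\mathbb Z_{(p)}\setminus\mathbb Z$ are Diophantine. By the Borel–Cantelli lemma, so is almost every $\alpha\in\mathbb Z_p$.

**Proposition 2.1.**

1. *If $\Lambda$ has an (NLG) subgroup $\Lambda_0$ with $\dim_{\mathbb Q}(\Lambda/\Lambda_0)\otimes\mathbb Q\le1$, then $\Lambda$ satisfies (W).*
2. *For $d\ge1$, the tuples in $\mathbb Z_p^d$ generating a group with (W) form a comeagre set. Those generating an (NLG) group form a meagre set.*
3. *Some groups with two generators fail (W).*

*Proof.* 1. Suppose that $S$ fails (1) and consists of Liouville numbers. If $N\gamma$ has class in $\Lambda_0$ for some $N\ge1$, then $\gamma$ is not Liouville: either it is rational, or $\langle\gamma\rangle_m/m\ge\langle N\gamma\rangle_m/(Nm)\to\infty$. So the elements of $S$ have infinite order in $\Lambda/\Lambda_0$.

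After replacing them by nonzero integer multiples, we may assume that they all have the same nonzero image in $\Lambda/\Lambda_0$. We may also assume that they are distinct modulo $\mathbb Z$. The set still fails (1).

Choose $\gamma_m\in S$ with $\langle\gamma_m\rangle_m=O(m)$. Then $\langle\gamma_m-\gamma_{m+1}\rangle_m=O(m)$. Differences of distinct elements of $S$ are nonintegral and non-Liouville, so $\gamma_m$ is eventually constant. This contradicts (2).

2. Fix a finite set $T\subset\mathbb Z^d\setminus\{0\}$ and an integer $C\geq1$. Consider the tuples $\alpha$ for which some $m\ge C$ satisfies $\langle v\cdot\alpha\rangle_m>Cm$ for all $v\in T$. They form an open set of full measure, hence a dense open set. A tuple lying in all these countably many sets generates a group with (W).

On the other hand, the set of $\alpha_1$ with $\langle\alpha_1\rangle_m\le m$ for some $m\ge C$ is open and contains $\mathbb Z$. So the Liouville numbers are comeagre.

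3. This is a standard construction; compare [Ke2, Example 13.4.6]. Put $m_1=1$ and $m_{j+1}=p^{m_j}$, and let

$$\gamma_1=\sum_{j\text{ odd}}p^{m_j},\qquad \gamma_2=\sum_{j\text{ even}}p^{m_j}.$$

Neither is an integer. If $m_j<m\le m_{j+1}$, one of them is congruent modulo $p^m$ to an integer between $0$ and $\sum_{i<j}p^{m_i}\le 2m$. ∎

Following Christol and Mebkhout, call $a,a'\in\mathbb Z_p^r$ *weakly equivalent* if there are $\nu_m\in\mathbb Z^r$ of size $O(m)$ such that $a+\nu_m$ is congruent modulo $p^m$ to a permutation of $a'$. The permutation may depend on $m$.

**Lemma 2.2.** *If $\Lambda$ fails (W), there are weakly equivalent tuples $\alpha,\alpha'$ with classes in $\Lambda$ such that $\sum\alpha_i=\sum\alpha'_i$, but $\alpha$ and $\alpha'$ give different multisets in $\mathbb Z_p/\mathbb Z$.*

*Proof.* Choose a set $\{\gamma_1,\dots,\gamma_n\}$ of Liouville numbers with classes in $\Lambda$ that fails (1). By (2), $n\ge2$. Let $\alpha$ list the sums $\sum_{i\in I}\gamma_i$ with $|I|$ even, and let $\alpha'$ list those with $|I|$ odd. Both have total $2^{n-2}\sum\gamma_i$.

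For each $m$, choose $i$ minimizing $\langle\gamma_i\rangle_m$. The bijections $I\mapsto I\triangle\{i\}$ show that $\alpha$ and $\alpha'$ are weakly equivalent.

In the group ring $\mathbb Z[\mathbb Z_p/\mathbb Z]$, the difference of the two multisets is $\prod_i([0]-[\gamma_i])$. Each factor is a nonzerodivisor, because $\gamma_i$ has infinite order. So the product is nonzero. ∎

## 3. Conventions and quoted results

**Charts.** A *chart* is an affine étale $X$-scheme together with an étale map to

$$\operatorname{Spec}V[t_0,\dots,t_c,t_{c+1}^{\pm1},\dots,t_d^{\pm1}]/(t_0t_{\ell+1}\cdots t_c-\pi),\qquad 0\le\ell\le c\le d.$$

We require that $D$ is defined by $y=t_1\cdots t_\ell$, and that each $\{t_j=0\}$ with $1\le j\le\ell$ maps into a single $D^h$. Fix finitely many charts covering $X_k$.

For a chart, let $R$ be the $p$-adic completion of its ring and put $A=R[1/p]$. Let $\theta_1,\dots,\theta_d$ be the derivations dual to $d\log t_1,\dots,d\log t_d$. The tube of $U_k$ is $\operatorname{Sp}A\langle1/y\rangle$. The affinoids $W_q=\operatorname{Sp}A\langle\pi/y^q\rangle$ are cofinal among its strict neighbourhoods.

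For a generic point $\xi$ of $\operatorname{Spec}(R/\pi)$, let $F_\xi$ be the fraction field of the completed discrete valuation ring $\widehat{R_\xi}$. Put $F=\prod_\xi F_\xi$, with the maximum norm. The ring $R/\pi$ is reduced and flat over $k[t_1,\dots,t_\ell]$. Hence, for each monomial $g$ dividing $y$, the ring $A\langle1/g\rangle$ is a closed subring of $F$, with unit ball $R\langle 1/g\rangle$.

Consider the substitution $t_i\mapsto(1+u)t_i$, accompanied by $t_0\mapsto t_0/(1+u)$ when $\ell<i\le c$. By étaleness it extends to a ring homomorphism

$$\iota_i:R\to R[[u]],\qquad f\mapsto\sum_n\tbinom{\theta_i}{n}(f)\,u^n .$$

By localization and completion it extends to $\mathcal O_{F_\xi}\to\mathcal O_{F_\xi}[[u]]$. In particular, $\binom{\theta_i}{n}$ has norm at most $1$ on $F$. The map $\iota_i$ defines a *generic disc* $\phi_{\xi,i}:\mathbb D_{F_\xi}\to U^{\rm an}_{F_\xi}$.

A log connection $\bar E$ gives a finite projective $A$-module $M$ with commuting operators $\nabla_i=\nabla(\theta_i)$. Fix a norm on the finite $F$-module $M_F=M\otimes_AF$. It induces the Banach topology on $M$, and each $M\otimes_A A\langle1/g\rangle$ is closed in $M_F$. For $n\in\mathbb N^d$, put $\binom\nabla n=\prod_i\binom{\nabla_i}{n_i}$.

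We use the following standard facts.

**(F1)** Forgetting convergence and applying GAGA embeds the locally free log convergent isocrystals as a full tensor subcategory of the log connections [DS, Theorem 4.14]. An isocrystal is a module with a stratification on the log tube of the diagonal [Sh1, I §5.2 and II §2.2]. In a chart, this tube is the open unit polydisc over $\operatorname{Sp}A$ with coordinates $u_i=p_2^*t_i/p_1^*t_i-1$. So the subcategory consists of the log connections for which, in every chart and for every $e\in M$, the series $\sum_n\binom\nabla n(e)u^n$ converges on that polydisc. We call these *convergent*.

**(F2)** A morphism $j^\dagger\bar E\to j^\dagger\bar E'$ is a germ of a linear map, on a strict neighbourhood of the tube of $U_k$, compatible with the stratifications [DS, §3]. Expanding in $u$ shows that compatibility is equivalent to horizontality. Thus $j^\dagger\bar E$ depends only on $E=\bar E|_{U_K}$, and we denote it by $E^\dagger$. The construction $E\mapsto E^\dagger$ is functorial, exact, and compatible with tensor products.

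A germ that vanishes on the tube is zero. Indeed, it vanishes on the connected components of $W_q$ meeting the tube. The other components are disjoint from $W_{q'}$ for large $q'$, by the maximum principle.

**(F3)** For every section $\tau$ of $\mathbb Z_p\to\mathbb Z_p/\mathbb Z$, each object of $\mathrm{MIC}^\Sigma$ extends to a log connection with exponents in $\tau(\Sigma)$. The category $\mathrm{MIC}^\Sigma$ is closed under subquotients, extensions, tensor products and duals. See [AB, I.4.9 and I.6] and [DS, §4].

**(F4)** (Dwork's logarithmic growth theorem [Dw1], [DR]; see also [Ke2, Chapter 18].) Let $H$ be an $r\times r$ matrix of power series with bounded coefficients over a complete extension of $K$. Suppose that the solution $Y=\sum Y_nu^n$ of $Y'=HY$, $Y_0=1$, converges for $|u|<1$. Then $|Y_n|=O(n^{r-1})$.

Finally we recall Taylor's formula. Let $\phi$ map $\mathbb D_L$ into the generic fibre of a chart, avoiding $D$. Put $x=\phi(0)$ and $v_i=\phi^*t_i/t_i(x)-1$. The formal horizontal isomorphism from $\phi^*E$ to $E_x\otimes L[[u]]$ that is the identity at $u=0$ is

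$$\phi^*e\longmapsto\sum_{n\in\mathbb N^d}\Big(\tbinom\nabla n e\Big)(x)\,v^n .\tag{3}$$

A horizontal map on a disc that is an isomorphism at $0$ is an isomorphism. So $\phi^*E$ is trivial if and only if the power series (3) converges on $\mathbb D_L$ for all $e\in M$.

## 4. Convergence and discs

**Proposition 4.1.** *Let $\bar E$ be a log connection of rank $r$, and put $E=\bar E|_{U_K}$. The following are equivalent.*

- (a) *$\bar E$ is convergent.*
- (b) *$E$ is disc-trivial.*
- (c) *$E$ is trivial on the finitely many generic discs $\phi_{\xi,i}$.*
- (d) *In each chart and for each $i$, the operator norm of $\binom{\nabla_i}{n}$ on $M_F$ is $O(n^{r-1})$.*

*Proof.* The implication (b)⇒(c) is immediate. Under (d), the operators $\binom\nabla n$ have polynomially bounded norms, which gives (a).

(c)⇒(d). Choose a column $\mathbf e$ of elements of $M$ forming a basis of $M\otimes_A F_\xi$. Write $\nabla_i\mathbf e=G\mathbf e$ and $\binom{\nabla_i}{n}\mathbf e=G_n\mathbf e$. By (3), the series $Y=\sum G_nu^n$ converges for $|u|<1$ and satisfies $(1+u)Y'=\iota_i(G)Y$. The matrix $\iota_i(G)/(1+u)$ has bounded coefficients, so (F4) gives $|G_n|=O(n^{r-1})$. Now (d) follows from the Leibniz rule

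$$\tbinom{\nabla_i}{n}(fe)=\sum_{a+b=n}\tbinom{\theta_i}{a}(f)\,\tbinom{\nabla_i}{b}(e).$$

(a)⇒(b). Let $\phi:\mathbb D_L\to U_L^{\rm an}$. Convergence of the formal solutions at $0$ is unaffected by extending $L$, so we may take $L$ algebraically closed. We view analytic spaces as Berkovich spaces.

Suppose first that the image of $\phi$ in $X_K^{\rm an}$ lies in the tube of an affine open of $X_k$. Then $\phi$ comes from a morphism $\operatorname{Spec}\mathcal O_L[[u]]\to X$. The ring $\mathcal O_L[[u]]$ is strictly henselian and $p$-adically complete. So $\phi$ lifts to a map $R\to\mathcal O_L[[u]]$ for some chart.

The series $\phi^*t_i$ has no zero on $\mathbb D_L$, so none of its coefficients is larger than its constant term. Hence $v_i\in u\mathcal O_L[[u]]$. By (a), the series (3) converges on $\mathbb D_L$, and $\phi^*E$ is trivial.

For general $\phi$ we use Dwork's transfer argument. It suffices to treat each smaller open disc centred at $0$. After rescaling, we may therefore assume that $\phi$ is defined on the closed unit disc. There $\phi^*E$ has a basis $\mathbf e$. Write $\nabla(d/du)^n\mathbf e/n!=H_n\mathbf e$, where $H_n$ is a matrix over $L\langle u\rangle$.

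Let $\Omega$ be the completed residue field of the Gauss point, and let $u_0\in\Omega$ be the image of $u$. The disc $|u-u_0|<1$ over $\Omega$ lies over the Gauss point, so it maps to a single point of $X_K^{\rm an}$. By the first case, $\sum H_n(u_0)(u-u_0)^n$ converges on it. Since $|H_n(0)|\le|H_n(u_0)|$, the series $\sum H_n(0)u^n$ converges for $|u|<1$. So $\phi^*E$ is trivial on $\mathbb D_L$. ∎

Let $\mathcal C^\Sigma\subset\mathrm{MIC}^\Sigma$ be the full subcategory of disc-trivial objects.

**Corollary 4.2.** *For arbitrary $\Sigma$, the category $\mathcal C^\Sigma$ is closed under subquotients, extensions, tensor products and duals. The assignment $E\mapsto E^\dagger$ is an exact tensor functor $\mathcal C^\Sigma\to I^\dagger$ with essential image $\mathcal I^\Sigma$.*

*Proof.* Pullback of connections is an exact tensor functor. Trivial connections on $\mathbb D_L$ are closed under subquotients, tensor products and duals. They are closed under extensions because $H^1(\mathbb D_L,\mathcal O)=0$ and every analytic function on $\mathbb D_L$ has a primitive. The second assertion follows from Proposition 4.1, (F2) and (F3). ∎

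## 5. Overconvergent horizontal sections are algebraic

**Proposition 5.1.** *Let $E$ be a regular disc-trivial connection on $U_K$ with exponents in $\mathbb Z_p/\mathbb Z$. Suppose that, for each $h$, the nonzero exponents along $D^h$, if there are any, are represented by a set satisfying (1). Then restriction is a bijection from the horizontal sections of $E$ on $U_K$ to the horizontal sections of $E^\dagger$.*

*Proof.* Let $r$ be the rank. By (F3), choose a log extension $\bar E$ with no nonzero integer exponent. Injectivity holds because $M\to M_F$ is injective in each chart.

Let $\sigma$ be a horizontal section of $E^\dagger$. Fix a chart, and regard the restriction of $\sigma$ to the tube of $U_k$ as an element of $M_F$. We shall prove that $\sigma\in M$. This is clear if $\ell=0$, so assume $\ell\ge1$.

*Step 1: approximation.* The section $\sigma$ is defined on some $W_q$. Hence $\sigma=\sum_{i\ge0}(\pi/y^q)^ie_i$, with $(e_i)$ a bounded sequence in $M$. Fix an integer $b$ with $|\pi|^b<p^{-r}$. Let $\sigma_m$ be the sum of the terms with $i\le bm$, and put $N_m=qbm$. Then

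$$\sigma_m\in y^{-N_m}M,\qquad p^{rm}\,|\sigma-\sigma_m|\to0.\tag{4}$$

*Step 2: averaging.* Fix $1\le j\le\ell$ and put $y_j=y/t_j$. Define

$$c_{m,n}=p^{-m}\sum_{\zeta^{p^m}=1}(\zeta-1)^n\in\mathbb Q,\qquad P_m=\sum_{n\ge0}c_{m,n}\tbinom{\nabla_j}{n}.$$

Since $|\zeta-1|\le p^{-1/p^m}$, we have $|c_{m,n}|\le p^{m-n/p^m}$. By Proposition 4.1(d), the series for $P_m$ converges to a bounded $K$-linear operator on $M_F$, and

$$\|P_m\|\le C\,p^m\sup_{n\geq 0}\,(1+n)^{r-1}p^{-n/p^m}\le C'p^{rm},$$

with $C,C'$ independent of $m$. Since $\nabla_j\sigma=0$ and $c_{m,0}=1$, we have $P_m\sigma=\sigma$. Together with (4), this gives

$$P_m\sigma_m\to\sigma.\tag{5}$$

*Step 3: removing the pole along $t_j=0$.* Let $\chi\in\mathbb Z_p[T]$ be the minimal polynomial of the residue along $t_j=0$. Its roots are exponents of $\bar E$, and $\chi(\nabla_j)M\subset t_jM$. Put

$$Q_m(T)=\prod_{i=1}^{N_m}\chi(T+i).$$

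We have $\chi(\nabla_j+i)(t_j^{-i}e)=t_j^{-i}\chi(\nabla_j)e$, and $\nabla_j$ commutes with multiplication by $y_j$. Therefore

$$Q_m(\nabla_j)\,\sigma_m\in M[1/y_j].\tag{6}$$

The roots of $Q_m$ are the numbers $\alpha-i$ with $\chi(\alpha)=0$ and $1\le i\le N_m$. By (1), there are infinitely many $m$ such that $N_m<p^m$ and $\langle\alpha\rangle_m>N_m$ for all nonzero roots $\alpha$ of $\chi$. Fix such an $m$. Then no root of $Q_m$ lies in $p^m\mathbb Z_p$.

Let $\beta$ be a root of $Q_m$, of multiplicity $\mu$. Over $\mathbb Q_p[T]/(T-\beta)^\mu$ we have the identity of power series

$$\sum_n\tbinom Tn u^n=(1+u)^\beta\sum_{i<\mu}\frac{(T-\beta)^i\,(\log(1+u))^i}{i!}.$$

The right side converges for $|u|<1$. At $u=\zeta-1$ its value is $\zeta^\beta$, because $\log\zeta=0$. The average of $\zeta^\beta$ over the $p^m$-th roots of unity is $0$, because $\beta\notin p^m\mathbb Z_p$. By the Chinese remainder theorem, $\sum_nc_{m,n}\binom Tn$ converges to $0$ in $\mathbb Q_p[T]/(Q_m)$.

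Euclidean division therefore gives

$$\sum_{n\le s}c_{m,n}\tbinom Tn=B_s(T)Q_m(T)+\rho_s(T),$$

where $\deg\rho_s<\deg Q_m$ and $\rho_s\to0$ as $s\to\infty$. Substitute $T=\nabla_j$ and apply the result to $\sigma_m$. The first term lies in $M[1/y_j]$ by (6), and the second tends to $0$. So $P_m\sigma_m$ lies in the closed subspace $M\otimes_A A\langle1/y_j\rangle$.

This holds for infinitely many $m$. By (5),

$$\sigma\in M\otimes_A A\langle1/y_j\rangle\qquad(1\le j\le\ell).$$

*Step 4: conclusion.* We claim that $\bigcap_jA\langle1/y_j\rangle=A$. Flatness over $k[t_1,\dots,t_\ell]$ gives $\bigcap_j(R/\pi)[1/y_j]=R/\pi$. So an element $f$ of the intersection with $|f|\le1$ has the form $f_0+\pi f'$, where $f_0\in R$ and $f'$ lies in the intersection with $|f'|\le1$. Iterating proves the claim. Since $M$ is projective, $\sigma\in M$.

The sections obtained in the various charts are horizontal and agree on overlaps, since both properties can be checked on the tube of $U_k$. By étale descent and GAGA, they come from a horizontal section of $\bar E$ on $X_K$. This section agrees with $\sigma$ on the tube of $U_k$, hence as a germ by (F2). ∎

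## 6. Proofs of Theorems A and B

Assume that every $\Sigma_h$ satisfies (W). For $E,E'\in\mathcal C^\Sigma$, apply Proposition 5.1 to $E^\vee\otimes E'\in\mathcal C^\Sigma$. With (F2), this gives

$$\operatorname{Hom}(E,E')=\operatorname{Hom}(E^\dagger,E'^\dagger).$$

By Corollary 4.2, the functor $\dagger:\mathcal C^\Sigma\to\mathcal I^\Sigma$ is therefore a tensor equivalence. Let $\psi$ be a quasi-inverse, followed by the inclusion in $\mathrm{MIC}^\Sigma$. Its essential image is $\mathcal C^\Sigma$, which is a rigid abelian tensor category closed under subquotients and extensions.

Suppose that every $\Sigma_h$ is (NLG), and choose a section $\tau$. By [DS, Theorem 3.13], the isocrystals with $\Sigma$-unipotent monodromy are the $j^\dagger\bar E$ with $\bar E$ convergent and with exponents in $\tau(\Sigma)$. By (F3) and Proposition 4.1, these are exactly the objects of $\mathcal I^\Sigma$. The functor $\psi_\tau$ of [DS] sends such a $j^\dagger\bar E$ to $\bar E|_{U_K}$. So it is also quasi-inverse to $\dagger$, and $\psi_\tau\cong\psi$. This proves Theorem A and the first assertion of Theorem B.

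Now let $(X',D')$ be another semistable pair, let $f:U'_K\to U_K$ be a $K$-morphism, and take all exponent groups equal to $\Lambda$. By definition, $f^*$ preserves disc-triviality.

It also preserves regularity and the condition on exponents. Indeed, by properness $f$ extends to a map to $X_K$ near each generic point of $D'_K$. There the pullback of a log extension is a log connection. Its residue is an integer linear combination of commuting residues of the original, so its exponents lie in $\Lambda$.

Transporting $f^*$ through the equivalences $\dagger$ gives exact tensor functors between the categories of isocrystals, compatible with composition. They are equivalences when $f$ is an isomorphism. This proves Theorem B. ∎

If $U_K$ is connected and has a $K$-point, it follows from [DM, Proposition 2.21] that $\psi$ induces a faithfully flat homomorphism of Tannaka groups. This extends the corresponding statement of [DS] from (NLG) to (W).

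**Remark 6.1 (the domain of $\psi$).** Beyond (NLG), one cannot define the domain by $\Sigma$-unipotent monodromy in place of log extendability. Let $\alpha$ be Liouville and put $L_\alpha=(\mathcal O,d+\alpha\,dz/z)$ on $\mathbb G_m$. There are distinct integers $n_i$ and a constant $\eta<1$ with $|\alpha+n_i|\le\eta^{|n_i|_\infty}$.

For an infinite index set $J$, the series $\sum_{i\in J}(\alpha+n_i)z^{n_i}$ is overconvergent. Its unique formal preimage $\sum_{i\in J}z^{n_i}$ under $z\,d/dz+\alpha$ is not. Disjoint sets $J$ give independent classes, so $\operatorname{Ext}^1(\mathcal O^\dagger,L_\alpha^\dagger)$ is infinite-dimensional. Algebraic $\operatorname{Ext}^1$ groups are finite-dimensional. Hence a category containing all these extensions has no exact, fully faithful $K$-linear algebraization.

In particular, $\mathcal I^\Sigma$ need not be closed under extensions inside $I^\dagger$. The closure assertion of Theorem A, like that of [DS, Theorem 5.6], concerns the image in $\mathrm{MIC}^\Sigma$.

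## 7. Optimality

We show that weakly equivalent parameters give isomorphic hypergeometric isocrystals. The isomorphism is a limit of contiguity matrices, which we estimate using the local solutions at $z=0$. Frobenius intertwiners are described in a similar way in [Ke4].

### 7.1. Hypergeometric connections

Put $\theta=z\,d/dz$ and $w=1-z$. For $a\in\mathbb Z_p^r$, write

$$\Pi_a(T)=\prod_i(T+a_i)=T^r+\sum_{i<r}s_iT^i.$$

Let $G_a$ be the companion matrix with ones on the superdiagonal and last row $\frac zw(s_0,\dots,s_{r-1})$. Its characteristic polynomial is $(T^r-z\Pi_a(T))/w$. Let $H(a)$ be the connection on $\mathbb P^1_K\setminus\{0,1,\infty\}$ with basis $\mathbf e$ and $\nabla(\theta)\mathbf e=G_a\mathbf e$.

This basis defines a log extension. Its exponents are $0$ at $z=0$, lie in $\{0,-\sum a_i\}$ at $z=1$, and are $a_1,\dots,a_r$ at $z=\infty$.

Say that a rational function, or a matrix of them, has *degree at most $N$* if it is a linear combination of $w^{-N},\dots,w^N$. For such an $f=\sum f_nz^n$, the product $w^Nf$ is a polynomial of degree at most $2N$. So the Gauss norm satisfies

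$$|f|\le\max_{n\le2N}|f_n|.\tag{7}$$

Let $B=\mathbb Q_p[\epsilon]/(\epsilon^r)$. For $0<\delta\le1$, put $\|\sum b_i\epsilon^i\|_\delta=\max|b_i|\delta^i$. This norm is submultiplicative, and $\|b\|_1\le\delta^{-r}\|b\|_\delta$. If $|x|\ge\delta$, then $\|(1+\epsilon/x)^{\pm1}\|_\delta\le1$. Identify elements of $B$ with row vectors in the basis $1,\epsilon,\dots,\epsilon^{r-1}$, and let $J(b)$ be the matrix of multiplication by $b$, acting on the right.

Define

$$h_n(a)=\prod_{i=1}^r\binom{a_i+n-1+\epsilon}{n}\binom{n+\epsilon}{n}^{-1}\in B .$$

Let $Y_a$ be the matrix whose $i$-th row, for $0\le i<r$, is $\sum_n(n+\epsilon)^ih_n(a)z^n$. Then $Y_a(0)=1$. Both $Y_a$ and $G_a$ are symmetric in the $a_i$. The recurrence $(n+1+\epsilon)^rh_{n+1}=\Pi_a(n+\epsilon)h_n$ gives the first identity below, and taking traces gives the second:

$$\theta Y_a+Y_aJ(\epsilon)=G_aY_a,\qquad \det Y_a=(1-z)^{-\sum a_i}\in\mathbb Z_p[[z]]^\times.\tag{8}$$

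For $x,x'\in\mathbb Z_p$ and $n\ge1$, we have

$$\Big\|\tbinom{x+\epsilon}{n}\Big\|_{1/n}\le1,\qquad \Big\|\tbinom{n+\epsilon}{n}^{-1}\Big\|_{1/n}\le1,\qquad \Big\|\tbinom{x+\epsilon}{n}-\tbinom{x'+\epsilon}{n}\Big\|_{1/n}\le n|x-x'|.\tag{9}$$

The first follows from Vandermonde's identity and $\binom\epsilon j=\pm\frac\epsilon j\prod_{0<i<j}(1-\epsilon/i)$. The second follows from $\binom{n+\epsilon}{n}=\prod_{i=1}^n(1+\epsilon/i)$. The third follows from Vandermonde's identity and the bound $|\binom{x-x'}{j}|\le j|x-x'|$ for $j\ge1$.

Write $[z^n]$ for the coefficient of $z^n$. By (8), (9) and the adjugate formula, there is a constant $\kappa$, depending only on $r$, such that

$$\big|[z^n]Y_a^{\pm1}\big|\le(1+n)^\kappa,\qquad \big|[z^n](Y_a-Y_{a'})\big|\le(1+n)^\kappa\max_i|a_i-a_i'|.\tag{10}$$

**Lemma 7.1.** *For $a\in\mathbb Z_p^r$ and $b\in\mathbb Z_p$, the connections $H(a)$ and $L_b=(\mathcal O,d+b\,dz/z)$ are disc-trivial.*

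*Proof.* Use the three charts with coordinates $z$, $1-z$ and $1/z$. Their generic discs all parametrize the open disc of radius $1$ about the generic point $z$. By Proposition 4.1 and (3), it suffices to bound polynomially the Gauss norm of the matrix of $\binom{\nabla(\theta)}{n}$.

For $L_b$ this matrix is $\binom bn\in\mathbb Z_p$. For $H(a)$ it has degree at most $n$, and by (8) it equals

$$\Big(\sum_j\big([z^j]Y_a\big)\,J\Big(\tbinom{j+\epsilon}{n}\Big)z^j\Big)\,Y_a^{-1}.$$

The bound follows from (7), (9) and (10). ∎

### 7.2. A limit of contiguity matrices

**Proposition 7.2.** *Let $a,a'\in\mathbb Z_p^r$ be weakly equivalent, and suppose that every $a_i$ is Diophantine. Then $H(a)^\dagger\cong H(a')^\dagger$.*

*Proof. Step 1: contiguity.* Let $1_i$ be the $i$-th unit vector. From $(a_i+\epsilon)h_n(a+1_i)=(a_i+n+\epsilon)h_n(a)$ and (8), we get

$$Y_{a+1_i}\,J(1+\epsilon/a_i)\,Y_a^{-1}=1+G_a/a_i.$$

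The right side has determinant $1/w$, by the formula for the characteristic polynomial. Only its last row is nonconstant, and that row has entries in $\mathbb Q_p+\mathbb Q_pw^{-1}$. So this matrix and its inverse have degree at most $1$.

For $\nu\in\mathbb Z^r$, put

$$\gamma(\nu)=\prod_{i}\ \prod_{0\le j<\nu_i}\Big(1+\frac{\epsilon}{a_i+j}\Big)\prod_{\nu_i\le j<0}\Big(1+\frac{\epsilon}{a_i+j}\Big)^{-1},\qquad g(\nu)=Y_{a+\nu}J(\gamma(\nu))Y_a^{-1}.$$

Iterating the contiguity relation shows that $g(\nu)$ has degree at most $\sum_i|\nu_i|_\infty$. By (8),

$$\theta g(\nu)=G_{a+\nu}\,g(\nu)-g(\nu)\,G_a.\tag{11}$$

Choose an integer $C\geq1$ and vectors $\nu_m$ such that $\sum_i|\nu_{m,i}|_\infty\le Cm$ and $a+\nu_m$ is congruent modulo $p^m$ to a permutation of $a'$. Put $\gamma_m=\gamma(\nu_m)$ and $g_m=g(\nu_m)$.

*Step 2: the constants converge.* The factors of $\gamma_m$ and $\gamma_{m+1}$ have the form $(1+\epsilon/x)^{\pm1}$, with $x=a_i+j$ and $|j|_\infty\le C(m+1)$. Since the $a_i$ are Diophantine, all these $x$ satisfy $|x|\ge\delta:=cm^{-2}$, for a fixed $c\in(0,1]$. In particular, $\|\gamma_m\|_\delta\le1$.

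Collecting the factors, write $\gamma_{m+1}/\gamma_m=\prod_x(1+\epsilon/x)^{\Delta(x)}$. In the group ring of $\mathbb Z_p$, the element $\Delta=\sum\Delta(x)[x]$ satisfies the telescoping identity

$$([1]-[0])\,\Delta=\sum_i[a_i+\nu_{m+1,i}]-\sum_i[a_i+\nu_{m,i}].$$

The right side maps to $0$ in $\mathbb Z[\mathbb Z/p^m]$. So the image of $\Delta$ there is invariant under translation. Its support has $O(m)$ elements, which is fewer than $p^m$ for large $m$. Hence this image is $0$ for large $m$.

We can therefore pair the factors of the numerator and the denominator. This writes $\gamma_{m+1}/\gamma_m$ as a product of terms

$$\frac{1+\epsilon/x}{1+\epsilon/x'}=1+\frac{\epsilon\,(x'-x)}{xx'\,(1+\epsilon/x')},\qquad x\equiv x'\pmod{p^m}.$$

For the norm $\|\cdot\|_\delta$, each term has size at most $1$ and is within $p^{-m}/\delta$ of $1$. The same then holds for their product. Thus, for large $m$,

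$$\|\gamma_m\|_1\le m^{O(1)},\qquad\|\gamma_{m+1}-\gamma_m\|_1\le m^{O(1)}p^{-m}.\tag{12}$$

*Step 3: the matrices converge.* We have

$$g_{m+1}-g_m=(Y_{a+\nu_{m+1}}-Y_{a+\nu_m})J(\gamma_{m+1})Y_a^{-1}+Y_{a+\nu_m}J(\gamma_{m+1}-\gamma_m)Y_a^{-1}.$$

By symmetry and (10), the $n$-th coefficients of $Y_{a+\nu_m}$ and $Y_{a+\nu_{m+1}}$ are both within $(1+n)^\kappa p^{-m}$ of that of $Y_{a'}$. The matrix $g_{m+1}-g_m$ has degree at most $C(m+1)$. So (7), (10) and (12) give

$$|g_{m+1}-g_m|\le m^{O(1)}p^{-m}.$$

Put $\lambda=p^{-1/(2C)}$, and let $\mathcal A$ be the annulus $\lambda\le|w|\le\lambda^{-1}$. On $\mathcal A$, the supremum norm of $g_{m+1}-g_m$ is at most $\lambda^{-C(m+1)}m^{O(1)}p^{-m}$, which tends to $0$. Hence $g_m$ converges to an analytic matrix $g$ on $\mathcal A$.

*Step 4: the limit is an isomorphism.* By symmetry, $G_{a+\nu_m}\to G_{a'}$ on $\mathcal A$. So (11) gives $\theta g=G_{a'}g-gG_a$. Consequently

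$$\frac{d}{dz}\det g=\frac{\sum a_i'-\sum a_i}{w}\,\det g.$$

This equation has no singular point on the connected annulus $\mathcal A$. At the point $z=0$ of $\mathcal A$, the matrix $g=J(\lim\gamma_m)$ is unipotent. Hence $\det g$ vanishes nowhere on $\mathcal A$.

Let $\mathbf e'$ be the basis of $H(a')$. Then $\mathbf e'\mapsto g\mathbf e$ is a horizontal isomorphism $H(a')\to H(a)$ on $\mathcal A\setminus\{z=0\}$. This set contains a strict neighbourhood of the tube $|z|=|w|=1$ of $U_k$. By (F2), the proposition follows. ∎

### 7.3. Proof of Theorem C

Take $\alpha,\alpha'\in\mathbb Z_p^r$ as in Lemma 2.2. Choose $b\in\mathbb Z_p$ such that all the numbers

$$b+\alpha_i,\qquad nb,\qquad n\Big(rb+\sum_i\alpha_i\Big)\qquad(n\in\mathbb Z\setminus\{0\})$$

are Diophantine. These are countably many conditions, each satisfied by almost every $b$.

Let $\Sigma_0$ be generated by the class of $b$, and $\Sigma_1$ by that of $rb+\sum\alpha_i=rb+\sum\alpha'_i$. Both groups are (NLG). Put $a_i=b+\alpha_i$ and $a'_i=b+\alpha'_i$, and define

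$$E=H(a)\otimes L_b,\qquad E'=H(a')\otimes L_b.$$

By Lemma 7.1 and Proposition 4.1, their log extensions are convergent. Their exponents at $0$ and $1$ lie in $\Sigma_0$ and $\Sigma_1$. Their exponents at $\infty$ are $\alpha$ and $\alpha'$ respectively. These have classes in $\Lambda$ and differ as multisets modulo $\mathbb Z$, so $E\not\cong E'$. But $E^\dagger\cong E'^\dagger$ by Proposition 7.2. ∎
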